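\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hD}{\widehat D}
\newcommand{\dd}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
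\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Positivity of Energy in the Randall--Sundrum Braneworld]{On the Positivity of Energy in the Randall--Sundrum Braneworld}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{SSM}, Sasaki, Shiromizu and Maeda asked whether the ADM energy measured on the brane of the Randall--Sundrum single brane model is positive. In this paper we show that it is. If the bulk is spin, and the matter in the bulk and on the brane obeys the dominant energy condition, then the ADM energy-momentum of the brane is future timelike unless the data are a slice of the Randall--Sundrum vacuum. Black holes are allowed, and they may meet the brane. For maximal data in bulk dimensions four to seven we also prove, by a gluing construction, that the energy is nonnegative without the spin assumption.
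\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the single brane model of Randall and Sundrum \cite{RS}, the observed universe is a timelike hypersurface, the brane, which bounds a five-dimensional spacetime with negative cosmological constant, the bulk. Although the extra dimension is infinite, the linearized theory reproduces four-dimensional gravity at large distances \cite{RS,GT}. A basic nonlinear test of such a theory is that no isolated system should have less energy than the vacuum. General Relativity passes this test by the positive mass theorem \cite{SY,W}.

That theorem cannot be applied to the brane. The Einstein equations induced there \cite{SMS} contain a projection of the bulk Weyl tensor as a source, and this source obeys no energy condition. Sasaki, Shiromizu and Maeda \cite{SSM} found that its energy density is in fact negative far from a mass. They left the positivity of the ADM energy as an open problem requiring a global nonlinear analysis. The expected statement is the following.

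\emph{If the matter in the bulk and on the brane satisfies the dominant energy condition, then the ADM energy-momentum of an asymptotically flat brane is future timelike, except in the vacuum.}

In particular one expects
\begin{equation}\label{main}
E\geq |P|,
\end{equation}
where $E$ and $P$ are computed from the data induced on the brane alone. In the time-symmetric case this is a statement in Riemannian geometry: if an $n$-manifold with scalar curvature $R\geq -n(n-1)$ is asymptotic to a horoball, and its boundary has mean curvature $H\geq n-1$, then the boundary has nonnegative ADM mass. The scalar curvature of the boundary itself need not have a sign.

There are two lines of closely related work. Witten--Nester arguments for domain walls were given by Freedman, N\'u\~nez, Schnabl and Skenderis \cite{FNSS}, and for two branes bounding a compact interval by Lehners, Smyth and Stelle \cite{LSS}. These arguments assume that the Witten equation can be solved. On the geometric side, Chai \cite{Ch} defined a mass for manifolds with horospherical boundary, and Almaraz and de Lima \cite{AdL} proved a positive mass theorem for such manifolds in the time-symmetric spin case. They impose the usual asymptotically hyperbolic decay $e^{-\sigma\,\mathrm{dist}}$ with $\sigma>n/2$. Along the boundary this means $o(r^{-n})$, whereas a mass on the brane contributes a term of order $r^{3-n}$. Their data thus have $E=0$, and to our knowledge \eqref{main} has remained open.

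Our results are as follows. The terminology is explained in Section \ref{data}, and the physical case is $n=4$.

\begin{theorem}\label{thm1}
Let $(M,g,k)$ be a complete braneworld initial data set of dimension $n\geq4$ with an asymptotically Randall--Sundrum end, and possibly with other ends and a trapped inner boundary $S$. Assume that $M$ is spin, and that the dominant energy condition holds in the bulk and on the brane. Then \eqref{main} holds. If $E=|P|$, then both vanish, $S$ is empty, and the data arise from an entire spacelike graph in the Randall--Sundrum vacuum.
\end{theorem}

\begin{theorem}\label{thm2}
Let $(M,g)$ be an oriented manifold of dimension $4\leq n\leq 7$, which is the union of a compact set and an asymptotically Randall--Sundrum end. If $R\geq-n(n-1)$ in $M$ and $H\geq n-1$ on $\p M$, then $E\geq0$.
\end{theorem}

The curvature hypotheses of Theorem \ref{thm2} follow from the dominant energy condition when $\tr k=0$. Without the spin assumption we do not treat non-maximal data, the momentum, or the case of equality. In neither theorem can the lower bound for $H$ be decreased, by Remark \ref{example}.

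Theorem \ref{thm1} is proved by Witten's method in Section \ref{proof1}, and the case of equality is treated in Section \ref{equality}. Two features of the model need attention. The flux at infinity is an integral over the bulk, and it must be identified with the ADM integral of the brane; this is done in Section \ref{spinors}. Also, the estimate used in asymptotically hyperbolic problems controls only half of the components of a spinor here, and the other half behave as in an asymptotically flat problem. Theorem \ref{thm2} is proved in Section \ref{proof2}, by deforming data of negative energy into a compact manifold that cannot exist.

\section{Braneworld Initial Data}\label{data}

Put $d=n-1\geq3$. Indices $i,j,l,m$ run from $1$ to $d$, and $a,b,c$ from $1$ to $n$. The Randall--Sundrum vacuum is the region
\begin{equation}\label{vacuum}
\big(\{(t,x,z)\in\RR\times\RR^d\times[1,\infty)\},\ z^{-2}(-dt^2+dx^2+dz^2)\big)
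\end{equation}
of anti-de Sitter space, with brane $z=1$. We write $r=|x|$ and $\rho=\sqrt{r^2+z^2}$.

A braneworld initial data set is a connected Riemannian $n$-manifold $(M,g)$, complete as a metric space, together with a symmetric 2-tensor $k$. Its boundary is the union of the brane $\Si$ and a compact, possibly empty, hypersurface $S$. These two are disjoint or meet orthogonally along their common boundary. Let $\nu$ be the outward unit normal of $\p M$ and $H=\dd_{\p M}\nu$. The matter densities in the bulk and on the brane are\footnote{The anti-de Sitter radius is $1$, and the slice is orthogonal to the world volume of the brane. By the junction condition with $\mathbb Z_2$ symmetry, $\mu_\Si$ and $\pm J_\Si$ are then a fixed multiple of the energy and momentum densities left on the brane after the critical tension is subtracted.}
\begin{gather*}
2\mu=R+nd+(\tr k)^2-|k|^2,\qquad J=\dd\pi,\qquad \pi=k-(\tr k)g,\\
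\mu_\Si=H-d,\qquad J_\Si=k(\nu,\cdot)|_{T\Si},
\end{gather*}
and the dominant energy condition is
\begin{equation}\label{dec}
\mu\geq|J|\ \text{ in }M,\qquad \mu_\Si\geq|J_\Si|\ \text{ on }\Si.
\end{equation}
We call $S$ trapped if on each of its components, for one choice of sign,
\begin{equation}\label{trapped}
H\pm\tr_Sk\geq0 .
\end{equation}
This includes future and past apparent horizons.

We write $f=\cO(w)$ if $f$ and all its derivatives with respect to $z\p_z$ and $\rho\p_i$ are $O(w)$.

\begin{defi}
An asymptotically Randall--Sundrum end is a closed set $\cE\subset M\setminus S$ with compact frontier, diffeomorphic to $\{z\geq1,\ \rho\geq\rho_0\}$ with $\Si\cap\cE=\{z=1\}$, in which $g=z^{-2}(\delta+h)$ and $k=z^{-1}p$, where for some $q>d-\frac52$
\begin{equation}\label{decay}
\begin{gathered}
h_{ij}=\cO(\rho^{-q}),\qquad h_{iz}=\cO(z\rho^{-q-1}),\qquad h_{zz},\ z\p_zh_{ij}=\cO(z^2\rho^{-q-2}),\\
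p=O(\rho^{-q-1}),\qquad \p p=O(\rho^{-q-2}),\qquad p_{zz}=O(z\rho^{-q-2}).
\end{gathered}
\end{equation}
We also require $z^{-1}\mu,\,z^{-1}J\in L^1(\cE)$ and $\mu_\Si,\,J_\Si\in L^1(\Si\cap\cE)$.
\end{defi}

For $n=4$ the rate is the familiar $q>\frac12$. The conditions on $h$ say that it behaves like an asymptotically flat perturbation which is symmetric under $z\mapsto-z$, with $h_{zz}=0$ at $z=0$. The leading far field of a mass \cite{GT} has this form in coordinates adapted to the brane. We may assume $q\leq d-2$, and we will use repeatedly that $q>d-3$ and $2q>d-2$.

The brane is asymptotically flat. With $\omega=|S^{d-1}|$, its ADM energy and momentum are
\begin{align*}
E&=\lim_{L\to\infty}\frac1{2(d-1)\omega}\int_{r=L,\,z=1}(\p_jh_{ij}-\p_ih_{ll})\frac{x^i}r,\\
P_j&=\lim_{L\to\infty}\frac1{(d-1)\omega}\int_{r=L,\,z=1}(p_{ij}-p_{ll}\delta_{ij})\frac{x^i}r .
\end{align*}
The scalar curvature of $\Si$ is not assumed integrable, so the existence of these limits needs proof. It is given in Lemmas \ref{ADM} and \ref{flux}.

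For any $h$, let $\cR(h)=R+nd$ be computed in the metric $z^{-2}(\delta+h)$. Let $\cH(h)=H-d$ be computed on the level sets of $z$, with normal pointing toward smaller $z$. Write
\[
\overline g=\delta+h=\alpha^2dz^2+\gamma_{ij}(dx^i+\beta^idz)(dx^j+\beta^jdz),\qquad v=\sqrt{\det\gamma}.
\]
Then
\begin{equation}\label{exact}
\begin{split}
\cR(h)&=z^2R_{\overline g}+\frac{2dz}{\alpha v}\Big(\p_z\frac v\alpha-\p_i\frac{v\beta^i}\alpha\Big)-nd(\alpha^{-2}-1),\\
\cH(h)&=d(\alpha^{-1}-1)-\frac z\alpha(\p_z\log v-\dd_\gamma\beta).
\end{split}
\end{equation}
The linearizations of $\cH$ and $\cR$ at $h=0$ are therefore given by
\begin{equation}\label{linear}
\begin{gathered}
\cB h=z\p_ih_{iz}-\tfrac12z\p_zh_{ll}-\tfrac d2h_{zz},\\
z^{-n-1}\cL h=z^{-d}\p_iU_i+2\p_z(z^{-n}\cB h),\qquad U_i=\p_jh_{ij}-\p_i(h_{ll}+h_{zz}).
\end{gathered}
\end{equation}
To estimate the remainders, fix a scale $\la\geq1$. For $s=1,2$ let $[h]_s$ be the pointwise sum of the absolute values of the derivatives, with respect to $z\p_z$ and $\la\p_i$, of order at most $s$ of $h_{ij}$, $(\la/z)h_{iz}$, $(\la/z)^2h_{zz}$, and of order at most $s-1$ of $(\la^2/z)\p_zh_{ij}$.

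\begin{lemma}\label{quadratic}
Where $z\leq6\la$ and $[h]_2$, $[h']_2$ are small,
\begin{align*}
|\cR(h+h')-\cR(h)-\cL h'|&\leq Cz^2\la^{-2}([h]_2+[h']_2)[h']_2,\\
|\cH(h+h')-\cH(h)-\cB h'|&\leq Cz^2\la^{-2}([h]_1+[h']_1)[h']_1 .
\end{align*}
\end{lemma}

\begin{proof}
The derivatives $\p_z^2h_{iz}$ and $\p_z^2h_{zz}$ do not occur in $R_{\overline g}$. Inspection of \eqref{exact} then shows that $(\la/z)^2\cR(h)$ is a smooth function of $z/\la\in[0,6]$ and of the quantities entering $[h]_2$. The same is true of $(\la/z)^2\cH(h)$ with $[h]_1$. Now apply Taylor's theorem.
\end{proof}

\begin{lemma}\label{ADM}
The limit $E$ exists. It is unchanged if the sphere $r=L$ is replaced by the boundary of the cylinder $\{|x^1|\leq L,\ |(x^2,\dots,x^d)|\leq L'\}$, with its outward normal, and the convergence is uniform in $L'\geq L$.
\end{lemma}

\begin{proof}
Lemma \ref{quadratic} with $\la=\rho$ gives $\cL h=2\mu+O(z^2\rho^{-2q-2})$, and $\cB h=\mu_\Si+O(r^{-2q-2})$ at $z=1$. Integrating \eqref{linear} over $z\in[1,\infty)$ shows that the vector field $\overline U=(d-1)\int_1^\infty z^{-d}U\,dz$ has integrable divergence near infinity in $\RR^d$. By \eqref{decay}, $\overline U$ differs from the ADM integrand by $O(r^{-q-2})$. The integral of $r^{-q-2}$ over either of the two surfaces is $O(L^{d-3-q})$, which tends to zero.
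\end{proof}

\begin{rema}\label{example}
Let $u=1+\frac m2\rho^{2-d}$ with $|m|$ small, and $w=u^{-2/(d-2)}$. Pulling back the hyperbolic metric by $(x,z)\mapsto(x,zw)$ gives the metric $z^{-2}\big(w^{-2}dx^2+(dz+z\,d\log w)^2\big)$ on $\{z\geq1\}$. It satisfies \eqref{decay} with $q=d-2$, and $E=m$. The formula for the mean curvature of a graph gives
\[
H-d=md\,(1+r^2)^{-(d+2)/2}\,(1+O(m)).
\]
So \eqref{dec} holds when $m>0$, while $m<0$ produces negative energy with $H$ as close to $d$ as we please.
\end{rema}

\section{Spinors on the Bulk}\label{spinors}

Suppose that $M$ is spin. As in \cite{CLZ}, we work with two timelike directions. Let $\SSS$ be the spinor bundle tensored with $\mathbb C^2$. Using the Pauli matrices, $\SSS$ carries a Clifford multiplication with $XX=-|X|^2$, and two parallel Hermitian involutions $\ep_0,\ep_1$ which anticommute with each other and with tangent vectors. Set
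\[
\hn_X=\nabla_X+\tfrac12k(X)\ep_0+\tfrac12X\ep_1,\qquad \hD=\sum_ae_a\hn_{e_a}=D-\tfrac12(\tr k)\ep_0-\tfrac n2\ep_1,
\]
where $D$ is the Dirac operator. Then $\hD$ is formally self-adjoint. We impose
\begin{equation}\label{bc}
\nu\ep_1\psi=-\psi\ \text{ on }\Si,\qquad \nu\ep_0\psi=\pm\psi\ \text{ on }S,
\end{equation}
with the sign of \eqref{trapped}. These conditions are of the types used in \cite{AdL} and \cite{GHHP} respectively. Define a vector field $W(\psi)$ and a quadratic form $\cM$ by
\begin{gather*}
\langle W(\psi),X\rangle=\re\langle\psi,\hn_X\psi+X\hD\psi\rangle,\\
2\cM(\psi)=\int_M\langle\psi,(\mu+J\ep_0)\psi\rangle+\int_\Si\langle\psi,(\mu_\Si-J_\Si\ep_0)\psi\rangle+\int_S(H\pm\tr_Sk)|\psi|^2 .
\end{gather*}
By \eqref{dec} and \eqref{trapped}, $\cM\geq0$.

\begin{lemma}\label{witten}
We have $\dd W=|\hn\psi|^2-|\hD\psi|^2+\frac12\langle\psi,(\mu+J\ep_0)\psi\rangle$. If $\psi$ satisfies \eqref{bc}, then $-2\langle W,\nu\rangle$ equals, on $\Si$ and on $S$, the corresponding integrand of $2\cM(\psi)$.
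\end{lemma}

\begin{proof}
Without the terms containing $\ep_0,\ep_1$, the first identity is the Lichnerowicz formula. Those terms add $\frac12\langle\psi,(\pi(X)\ep_0-d\,X\ep_1)\psi\rangle$ to $\langle W,X\rangle$, and hence add
\[
\tfrac12\langle\psi,J\ep_0\psi\rangle+\sum_a\re\langle\nabla_{e_a}\psi,(\pi(e_a)\ep_0-d\,e_a\ep_1)\psi\rangle
\]
to $\dd W$. They add the same sum over $a$, together with $\frac14(|k|^2-(\tr k)^2-nd)|\psi|^2$, to $|\nabla\psi|^2-|D\psi|^2$. The terms in $\ep_0\ep_1$ cancel because $k$ is symmetric. This proves the first identity.

On the boundary $\nabla_\nu+\nu D=D^\p-\frac12H$, where the boundary Dirac operator $D^\p$ anticommutes with $\nu\ep_0$ and $\nu\ep_1$. Thus $\langle\psi,D^\p\psi\rangle=0$ and
\[
2\langle W,\nu\rangle=-H|\psi|^2+\langle\psi,\pi(\nu)\ep_0\psi\rangle-d\langle\psi,\nu\ep_1\psi\rangle.
\]
An operator which anticommutes with an involution has zero expectation in its eigenspaces. On $\Si$ this removes the normal part of $\pi(\nu)$. On $S$ it removes the tangential part and the last term, and there $\pi(\nu,\nu)=-\tr_Sk$.
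\end{proof}

In $\cE$ we use the $\overline g$-orthonormal frame $f_i=(\gamma^{-1/2})_i^{\,j}\p_j$, $f_n=\alpha^{-1}(\p_z-\beta^i\p_i)$, and we trivialize $\SSS$ by means of $e_a=zf_a$. Note that $\alpha-1=\cO(z^2\rho^{-q-2})$ and $\beta=\cO(z\rho^{-q-1})$. Let $\Gamma_{abc}=\overline g(\overline\nabla_{f_a}f_b,f_c)=O(\rho^{-q-1})$ and $\Gamma_a=\frac14\Gamma_{abc}e_be_c$. The conformal change of the spin connection gives
\begin{equation}\label{conn}
\hn_{e_a}=z\big(f_a+\Gamma_a+\tfrac12p(f_a,f_b)e_b\ep_0\big)+\tfrac1{2\alpha}(e_ae_n+\delta_{an})+\tfrac12e_a\ep_1 .
\end{equation}
Let $Q=e_n\ep_1$, and write $\psi=\psi_++\psi_-$ with $Q\psi_\pm=\pm\psi_\pm$. The condition on the brane reads $\psi_-=0$, and \eqref{conn} implies
\begin{equation}\label{split}
\begin{split}
\hn_{e_i}\psi&=zf_i(\psi)+e_ie_n\psi_-+O(z\rho^{-q-1})|\psi|,\\
\hn_{e_n}\psi&=zf_n(\psi)+\tfrac12Q\psi+O(z\rho^{-q-1})|\psi| .
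\end{split}
\end{equation}
Given a constant spinor $\eta$ with $Q\eta=\eta$, let $\psi_0$ be $z^{-1/2}\eta$ multiplied by a cutoff function which is supported in $\cE$ and equals $1$ for large $\rho$. It satisfies \eqref{bc}.

\begin{lemma}\label{flux}
We have $\hn\psi_0\in L^2$, and the limit $P$ exists. As $L\to\infty$, the outward flux of $W(\psi_0)$ through $\{\max(r,z)=L\}$ tends to
\[
\tfrac\omega2\big(E|\eta|^2+P_j\langle\eta,e_j\ep_0\eta\rangle\big).
\]
\end{lemma}

\begin{proof}
For large $\rho$, \eqref{conn} gives
\[
\hn_{e_b}\psi_0=z^{1/2}\Big(\Gamma_b+\tfrac12p(f_b,f_c)e_c\ep_0+\tfrac{1-\alpha}{2\alpha z}\,e_be_n\Big)\eta=O(z^{1/2}\rho^{-q-1}).
\]
This is square integrable against $z^{-n}dx\,dz$, since $2q+2>d$. It also shows that $W=O(\rho^{-q-1})$, so the flux through the face $z=L$ tends to zero.

For the other face we compute $\langle W,e_i\rangle=\sum_{b\neq i}\re\langle\psi_0,e_ie_b\hn_{e_b}\psi_0\rangle$. Products of two distinct $e_a$ are skew-Hermitian and do not contribute, which disposes of the term containing $1-\alpha$. The scalar part of $\sum_{b\ne i}e_ie_b\Gamma_b$ is
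\[
-\tfrac12\dd_{\overline g}f_i=-\tfrac12(\dd_\gamma f_i+f_i\log\alpha)=\tfrac14(\p_jh_{ij}-\p_ih_{ll})+O(z\rho^{-q-2}+\rho^{-2q-1}).
\]
A product of four distinct $e_a$ which includes $e_n$ anticommutes with $Q$, and so does not contribute. The coefficients of the other such products are given by the totally antisymmetric part of $\Gamma_{jlm}$. This is $O(\rho^{-2q-1})$, because $\gamma^{-1/2}$ is symmetric. Finally, $e_n\ep_0$ anticommutes with $Q$. Hence
\[
\langle W,e_i\rangle=\tfrac14(\p_jh_{ij}-\p_ih_{ll})|\eta|^2+\tfrac12(p_{ij}-p_{ll}\delta_{ij})\langle\eta,e_j\ep_0\eta\rangle+O(z\rho^{-q-2}+\rho^{-2q-1}).
\]
By \eqref{decay}, $h$ and $p$ may be evaluated at $(x,1)$ without changing the order of the error. The area element of the face $r=L$ is $z^{-d}(1+O(L^{-q}))$ times the Euclidean one, and $\int_1^\infty z^{-d}dz=1/(d-1)$. The total error is $O(L^{d-3-q}+L^{d-2-2q})$. So up to $o(1)$ the flux is the stated expression, with the ADM integrals taken at $r=L$.

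The flux converges by Lemma \ref{witten} and the integrability of the matter densities. The operators $e_j\ep_0$ are anticommuting involutions which preserve $\ker(Q-1)$. Taking $\eta$ to be an eigenvector of $e_j\ep_0$ shows that $P_j$ exists.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

In this section we prove \eqref{main}, using the Hilbert space method of \cite{BC}. Let $\cC$ be the space of smooth compactly supported spinors satisfying \eqref{bc}. By Lemma \ref{witten},
\begin{equation}\label{energy}
\|\hD\varphi\|^2=\|\hn\varphi\|^2+\cM(\varphi)\qquad\text{for }\varphi\in\cC,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(M)$. Let $\|\cdot\|_0$ be the $L^2$ norm on $\cE_0=\{r\geq r_0\}\subset\cE$ with respect to $z^{-n}dx\,dz$.

\begin{lemma}\label{hardy}
If $r_0$ is large and $K\subset M$ is compact, then for all $\varphi\in\cC$
\[
\|z\varphi/r\|_0+\|\varphi\|_{H^1(K)}\leq C_K\|\hn\varphi\| .
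\]
\end{lemma}

\begin{proof}
Since $\varphi_-=0$ at $z=1$, integration by parts in $z$ yields
\[
\re\int_{\cE_0}\langle z\p_z\varphi_--\tfrac12\varphi_-,\varphi_-\rangle z^{-n}dx\,dz=\tfrac{d-1}2\|\varphi_-\|_0^2 .
\]
Thus $\|\varphi_-\|_0\leq\|z\p_z\varphi_--\frac12\varphi_-\|_0$. The second line of \eqref{split} now gives
\[
\|\varphi_-\|_0\leq C\big(\|\hn\varphi\|+r_0^{-q}\|z\p_x\varphi\|_0+r_0^{-q}\|z\varphi/r\|_0\big),
\]
and the first line gives
\[
\|z\p_x\varphi\|_0\leq C\big(\|\hn\varphi\|+\|\varphi_-\|_0+r_0^{-q}\|z\varphi/r\|_0\big).
\]
Hardy's inequality on the exterior of a ball in $\RR^d$ needs no condition on the inner boundary. Applied for each fixed $z$, it gives $\|z\varphi/r\|_0\leq\frac2{d-2}\|z\p_x\varphi\|_0$. For large $r_0$ these three inequalities imply $\|z\varphi/r\|_0\leq C\|\hn\varphi\|$.

Now enlarge $K$ to a connected Lipschitz domain which meets the interior of $\cE_0$. A $\hn$-parallel spinor on $K$ that vanishes on an open set is zero. By Rellich's theorem it follows that $\|\varphi\|_{H^1(K)}\leq C(\|\hn\varphi\|+\|\varphi\|_{L^2(K\cap\cE_0)})$.
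\end{proof}

Let $\cX$ be the completion of $\cC$ in the norm $\|\hD\varphi\|$. By \eqref{energy} and Lemma \ref{hardy}, it is a space of $H^1_{loc}$ spinors satisfying \eqref{bc}, on which that lemma still holds. The map $\hD:\cX\to L^2$ is isometric, and we claim that it is onto. Let $\xi\in L^2$ be orthogonal to its range. By Lemma \ref{regular}, $\hD\xi=0$, and $\zeta\xi\in\cX$ for each smooth compactly supported function $\zeta$. Since $M$ is complete, there are such functions with $\zeta_s\to1$ and $\sup|\nabla\zeta_s|\to0$. Then $\|\hD(\zeta_s\xi)\|\to0$, and Lemma \ref{hardy} gives $\xi=0$.

For each $\eta$ there is consequently a unique $\psi_\eta\in\psi_0+\cX$ with $\hD\psi_\eta=0$. If $\psi\in\psi_0+\cC$, then Lemmas \ref{witten} and \ref{flux} give
\[
\tfrac\omega2\big(E|\eta|^2+P_j\langle\eta,e_j\ep_0\eta\rangle\big)=\|\hn\psi\|^2-\|\hD\psi\|^2+\cM(\psi).
\]
The right-hand side is continuous on $\psi_0+\cX$, by \eqref{energy} and because $\cM(\psi_0)<\infty$. Therefore
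\begin{equation}\label{mass}
\tfrac\omega2\big(E|\eta|^2+P_j\langle\eta,e_j\ep_0\eta\rangle\big)=\|\hn\psi_\eta\|^2+\cM(\psi_\eta)\geq0 .
\end{equation}
Choosing $\eta$ with $P_je_j\ep_0\eta=-|P|\eta$ proves \eqref{main}.

\section{Case of Equality}\label{equality}

We show first that $E=|P|$ forces $E=0$, and then that the data arise from \eqref{vacuum}.

\subsection{Null Energy-Momentum}

The corresponding fact in General Relativity is due to Beig and Chru\'sciel \cite{BeC}. Since the sources induced on $\Si$ need not be integrable, we argue directly, using the expression for the mass in terms of the Einstein tensor (see \cite{MT}).

Suppose $E=|P|$. After a rotation $P=(-E,0,\dots,0)$. Choose $\eta\neq0$ with $Q\eta=e_1\ep_0\eta=\eta$. By \eqref{mass}, $\psi=\psi_\eta$ is $\hn$-parallel. Integrating \eqref{split} along the brane gives $\psi(x,1)=\eta'+O(r^{-q})$ for a constant $\eta'$. Integrating in $z$ gives $\psi=z^{-1/2}\eta'+o(1)$ for $1\leq z\leq2$. As $\|z(\psi-\psi_0)/r\|_0<\infty$, we must have $\eta'=\eta$.

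For $X$ tangent to $\Si$, the part of the equation $\hn_X\psi=0$ lying in $\ker(Q-1)$ is
\[
\nabla^\Si_X\psi+\tfrac12k(X,e_l)e_l\ep_0\psi=0,
\]
where $\nabla^\Si$ is the intrinsic spin connection. Let $R_{ijlm}$ be the curvature of $\Si$, and let $\approx$ denote equality up to $O(r^{-2q-2})$. The integrability condition of this equation has the form $(R_{ijlm}e_le_m+C_{ijl}e_l\ep_0)\eta\approx0$, with $C_{ijl}$ real. Its component in $\ker(e_1\ep_0-1)$ is
\[
\sum_{l,m\geq2}R_{ijlm}e_le_m\eta+C_{ij1}\eta\approx0 .
\]
The first operator is skew-Hermitian, so the two terms are separately $\approx0$. Multiply the first by $e_j$, sum over $j\geq2$, and use the first Bianchi identity. The result is $\sum_{j\geq2}R_{ijjm}\approx0$ for all $i$ and all $m\geq2$. Taking $i=1$, and then taking $i=m$ and summing, we find that the Einstein tensor of $\Si$ satisfies $G_{1j}\approx0$ for every $j$.

Extend $h_{ij}(x,1)$ smoothly to $\RR^d$, and let $G'$ be its linearized Einstein tensor. Then $G'\approx G$ and
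\[
\p_i(G'_{ij}x^j)=-\tfrac{d-2}2\,\p_i(\p_jh_{ij}-\p_ih_{ll}).
\]
So the ADM integral over the boundary of a cylinder as in Lemma \ref{ADM} is a fixed multiple of the flux of $G'_{ij}x^j$. The two flat faces contribute $O(L^{d-2-2q})$, because $G'_{1j}\approx0$. The curved face contributes $O(L(L')^{d-3-q})$. Letting $L'\to\infty$ and then $L\to\infty$ gives $E=0$.

\subsection{Vanishing Energy}

Now $E=0$ and $P=0$, so every $\psi_\eta$ is parallel. The map $\eta\mapsto\psi_\eta$ is injective, because $\|z\psi_0/r\|_0=\infty$ when $\eta\neq0$. These spinors therefore span a parallel subbundle $\cK\subset\SSS$ of half rank.

Give $\cT=TM\oplus\RR\ep_0\oplus\RR\ep_1$ the metric of signature $(n,2)$ for which $vv=-\langle v,v\rangle$. The connection on $\SSS$ induces the metric connection
\[
\hn_XY=\nabla_XY+k(X,Y)\ep_0+\langle X,Y\rangle\ep_1,\qquad\hn_X\ep_0=k(X),\qquad\hn_X\ep_1=X .
\]
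Its curvature $\Omega$ satisfies $\Omega\ep_1=0$. By \eqref{bc} and a count of dimensions, $\cK=\ker(\nu-\ep_1)$ on $\Si$ and $\cK=\ker(\nu\pm\ep_0)$ on $S$. The vectors which annihilate the kernel of a nonzero null vector are its multiples. The annihilator of $\cK$ is thus a parallel null line bundle in $\cT$. Let $\ell$ be a nonvanishing local section of it, so that $\cK=\ker\ell$, and put $V=-\langle\ell,\ep_1\rangle$. At a zero of $V$, the differential $-dV$ is the $TM$ component of $\ell$, which is nonzero. Hence $V\neq0$ on a dense set. Note also that $V=0$ on $S$.

\emph{The connection is flat.} A vector $v\perp\ell$ preserves $\cK$, and the curvature of $\SSS$ annihilates $\cK$. So the commutator $\Omega v$ annihilates $\cK$, and it is a multiple of $\ell$. It is also orthogonal to $\ep_1$. Where $V\neq0$ it follows that $\Omega$ vanishes on $\ell^\perp\oplus\RR\ep_1=\cT$. Thus $\Omega\equiv0$.

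\emph{The function $V$ has no zeros far out in $\cE$.} For $\psi=\psi_\eta\neq0$ put $a=z^{1/2}\psi_+$ and $b=z^{-1/2}\psi_-$. Since $e_ie_n$ anticommutes with $Q$, \eqref{split} gives
\[
|\p a|\leq C|b|+C\rho^{-q-1}|a|,\qquad|\p b|\leq C\rho^{-q-1}(z^{-1}|a|+|b|).
\]
Follow a meridian of the hemisphere $\rho=\la$ from the brane, with Euclidean arc length $s\leq2\la$. Along it $z\geq c(1+s)$. The ratio $\tau=\la|b|/|a|$ starts at $0$, and satisfies $\tau'\leq C\la^{-q}z^{-1}+C\la^{-1}\tau$ as long as $\tau\leq1$. Hence $\tau\leq C\la^{-q}\log\la$. For large $\rho$, every nonzero element of $\cK$ therefore has $|\psi_-|<|\psi_+|$. But at a zero of $V$ the isometry $\ep_1$ anticommutes with $\ell$, so it preserves $\cK$, and it exchanges the eigenspaces of $Q$. This is impossible. We shrink $\cE$ so that $V\neq0$ on it.

\emph{The embedding.} On the universal cover $\widetilde M$, identify $\cT$ with $\RR^{n,2}$ by parallel transport and take $\ell$ constant. Then $\ep_1$ is an isometric immersion into the anti-de Sitter quadric, with unit normal $\ep_0$ and second fundamental form $k$. On the brane $\ell=V(\ep_1-\nu)$, so there $\nabla V=V\nu$ and $\langle\ell,\ep_0\rangle=0$. In particular $V$ is locally constant on the brane. The end $\cE$ is simply connected; fix a lift of it. Normalize $\ell$ so that $V=1$ on the component $\Si_0$ of the brane which meets this lift. Let $M_+$ be the component of $\{V>0\}$ containing $\Si_0$. It contains the lifted end and does not meet $S$.

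The part $\{V>0\}$ of the quadric has Poincar\'e coordinates $(t,x,z)$ with $z=1/V$. The resulting map $\Phi=(x,z)$ from $M_+$ to hyperbolic space does not decrease lengths, and so it is a local diffeomorphism. As $\Si_0$ is complete and has no boundary, $\Phi$ maps it diffeomorphically onto $\{z=1\}$. Every vertical ray issuing from $\{z=1\}$ lifts to $M_+$. Indeed, the lift of a bounded segment has finite length, stays in $\{V\geq c>0\}$, and cannot arrive at the brane, where $z$ increases in the inward direction. These lifts define a section of $\Phi$ over $\{z\geq1\}$, whose image is open and closed in $M_+$. So $M_+$ is an entire graph over $\{z\geq1\}$.

In particular $M_+$ has one end, and it is therefore the union of the lifted end and a compact set. It is then closed in $\widetilde M$, so that $M_+=\widetilde M$. There is no room for a second lift of $\cE$, and hence $\widetilde M=M$. This completes the proof of Theorem \ref{thm1}.

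\section{Proof of Theorem \ref{thm2}}\label{proof2}

We use the following result of Eichmair, Galloway and Mendes \cite[Corollary 1.4]{EGM}, which extends a theorem of Andersson, Cai and Galloway \cite{ACG}.

\emph{Let $N$ be a compact connected oriented manifold of dimension $3\leq n\leq7$ with $R\geq-nd$, which retracts onto a boundary component $T$ diffeomorphic to a torus. Suppose that $H\leq d$ on $T$ for the inward normal, and that $H\geq d$ on the nonempty remainder of $\p N$ for the outward normal. Then $N$ is isometric to $([0,s_0]\times T,\,ds^2+e^{2s}g_0)$ with $g_0$ flat. In particular $R\equiv-nd$.}

Suppose that $E<0$. We will construct a manifold which violates this statement. The plan of closing up an end of negative mass is Lohkamp's \cite{Lo}. Here the curvature is corrected by a localized deformation in the spirit of Corvino \cite{Co}, so that no equation has to be solved on the interior of $M$.

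Let $\la$ be large, and let $T$ be the cube $\{|x^i|\leq6\la\}$ with opposite faces identified. Form $N$ by attaching $\{\rho\geq\la\}\subset T\times[1,6\la]$ to the compact manifold $M\setminus\{\rho>\la\}$. The projection to $T$ extends over the latter with values in the ball $r\leq\la$, so $N$ retracts onto $\{z=6\la\}$. From now on $\cO$ refers to the derivatives $z\p_z$ and $\la\p_i$, with constants independent of $\la$. A function has \emph{size} $A$ if it is $\cO(Az^2\la^{-2})$. A tensor $h$ has size $A$ if $h_{ij}=\cO(A)$, $h_{iz}=\cO(Az/\la)$, and the functions $h_{zz}$, $z\p_zh_{ij}$ have size $A$. For functions $f,b$ on $T\times[1,6\la]$ put
\[
\cI(f,b)=\int z^{-n-1}f\,dx\,dz+2\int_{z=1}b\,dx-2\int_{z=6\la}z^{-n}b\,dx .
\]
By \eqref{linear}, $\cI(\cL h,\cB h)=0$ for every $h$ on $T\times[1,6\la]$. Lemma \ref{solve} shows that this is the only obstruction to solving the linearized equations away from the core.

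\emph{Step 1: a strict inequality at the inner edge.} Let $\theta(s)=e^{-K/(s-1)}$ for $s>1$, and $\theta(s)=0$ otherwise. Fix $K$ so large that $\theta''\geq d^2\theta'\geq d^2\theta$ on $[1,5]$. For $t\in(0,1]$ set
\[
h^1=-t\la^{2-d}\,\theta(\rho/\la)\,dx^2 .
\]
By \eqref{linear}, $\cB(u\,dx^2)=-\frac d2zu_z$ and $\cL(u\,dx^2)=-(d-1)z^2\Delta_xu-dz^2u_{zz}+d^2zu_z$. It follows that on $\la\leq\rho\leq5\la$
\begin{equation}\label{edge}
\begin{gathered}
\cL h^1\geq t\la^{-d}z^2\theta'',\qquad\cB h^1\geq\tfrac15t\la^{-d}z^2\theta',\\
[h^1]_1\leq Ct\la^{2-d}\theta',\qquad[h^1]_2\leq Ct\la^{2-d}\theta''.
\end{gathered}
\end{equation}
In this region $\widetilde h=h+h^1$ has size $\la^{-q}$.

\emph{Step 2: cutting off.} Let $\chi=\chi(\rho/\la)$ be a cutoff function equal to $1$ for $\rho\leq4\la$ and to $0$ for $\rho\geq5\la$. The functions
\[
f_0=\cL(\chi\widetilde h)-\chi\cL\widetilde h,\qquad b_0=\cB(\chi\widetilde h)-\chi\cB\widetilde h
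\]
have size $\la^{-q}$ and are supported in $4\la\leq\rho\leq5\la$. By \eqref{linear} and the divergence theorem,
\[
\cI(f_0,b_0)=\int\big(z^{-d}U_i(\widetilde h)\,\p_i\chi+2z^{-n}(\cB\widetilde h)\,\p_z\chi\big)\,dx\,dz .
\]
Drop the second term, drop $h_{zz}$ from $U_i$, and evaluate $U_i\p_i\chi$ at $z=1$. This changes the integrand by $O(z^{2-d}\la^{-q-4})$, and the integral by $o(1)$. Up to another $o(1)$, what remains is $-1/(d-1)$ times an average of the ADM integrals of $\widetilde h$ over large spheres of the brane. Hence
\[
\cI(f_0,b_0)=-2\omega E+O(t)+o(1).
\]
Fix $t$ so small that this lies between two positive constants for all large $\la$.

\emph{Step 3: spreading the surplus.} Let $\zeta=\zeta(\rho/\la)\geq0$ vanish for $\rho\leq3\la$ and equal $1$ for $\rho\geq4\la$. Put
\[
f_1=\la^{-d}z^2\zeta,\qquad b_1=\Big(1-\frac z{3\la}\Big)f_1 .
\]
Then $\cI(f_1,b_1)$ also lies between two positive constants, and so does $\kappa=\cI(f_0,b_0)/\cI(f_1,b_1)$. Lemma \ref{solve} provides a tensor $h^2$ of size $\la^{-q}$, vanishing for $\rho\leq2\la$, such that
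\[
\cL h^2=\kappa f_1-f_0,\qquad\cB h^2=\kappa b_1-b_0\ \text{ at }z=1\text{ and }z=6\la .
\]
Let $h^*=\chi\widetilde h+h^2$. Give $N$ the smooth metric which equals $z^{-2}(\delta+h^*)$ on $\{\rho\geq\la\}$ and $g$ on the core.

\emph{Step 4: the curvature.} On $\la\leq\rho\leq2\la$ we have $h^*=h+h^1$. Lemma \ref{quadratic} and \eqref{edge} give
\begin{align*}
\cR(h^*)&\geq\cR(h)+t\la^{-d}z^2\theta''(1-C\la^{-q}),\\
\cH(h^*)&\geq\cH(h)+t\la^{-d}z^2\theta'(\tfrac15-C\la^{-q}).
\end{align*}
So for large $\la$ the inequalities $R\geq-nd$ and $H\geq d$ persist there. On $\rho\geq2\la$, Lemma \ref{quadratic} gives
\[
\cR(h^*)=\chi\cR(h)+\chi\cL h^1+\kappa f_1+O(z^2\la^{-2q-2})\geq cz^2\la^{-d}-Cz^2\la^{-2q-2}.
\]
This is positive for large $\la$, since $2q+2>d$. In the same way $\cH(h^*)>0$ on this part of $\{z=1\}$. At $z=6\la$ we have $\cH(h^*)\leq-\kappa z^2\la^{-d}+Cz^2\la^{-2q-2}<0$, and the normal used to define $\cH$ points into $N$.

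All hypotheses of the result quoted above now hold, and yet $R>-nd$ somewhere. This contradiction proves Theorem \ref{thm2}.

\appendix
\section{The Linearized Equations}

We keep the notation of Section \ref{proof2}. The following lemma is based on Bogovski\u\i's right inverse of the divergence \cite{Bo}; see \cite{MOT} for the use of such operators in gluing problems.

\begin{lemma}\label{solve}
Let $f$ and $b$ have size $A$, be supported in $\{\rho\geq3\la\}$, and satisfy $\cI(f,b)=0$. Then there is a tensor $h$ of size $A$ on $T\times[1,6\la]$, vanishing where $r\leq2\la$ and $z\leq2\la$, such that $\cL h=f$, and $\cB h=b$ at $z=1$ and $z=6\la$.
\end{lemma}

\begin{proof}
Write $\overline f(z)$ for the average of $f$ over $T$. Fix a smooth function $\sigma=\sigma(x^1/\la)$ on $T$ with average $1$, supported where $|x^1|>3\la$.

Let $\varphi$ be a function on $T$ with average zero, supported in $\{r\geq2.1\la\}$. The open set $\{r>2\la\}\subset T$ is connected. Bogovski\u\i's operator, applied in finitely many cubes, therefore gives a vector field $X$ compactly supported in this set with $\p_iX_i=\varphi$. It depends linearly on $\varphi$, with scale invariant bounds in all Sobolev spaces. Subtracting multiples of the divergence-free fields $\sigma(x^{i+1}/\la)\p_i$, with indices modulo $d$, we can make each $X_i$ have average zero. Applying the same construction to each $X_i$ and symmetrizing, we get a symmetric tensor $Y$ supported in $\{r>2\la\}$ with $\p_i\p_jY_{ij}=\varphi$. If $\varphi=\cO(A\la^{-2})$, then $X=\cO(A\la^{-1})$ and $Y=\cO(A)$.

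We build $h$ as a sum of four terms, each of size $A$, using \eqref{linear}.

(i) The tensor $-\frac2db\,dz^2$ has $\cB h=b$. After subtracting it we may assume that $b=0$ and $\int z^{-n-1}f=0$.

(ii) Let $\xi=\xi(z/\la)$ be a cutoff function equal to $0$ for $z\leq2\la$ and to $1$ for $z\geq2.1\la$. For each $z$, let $w$ be the solution of $\Delta_x^2w=z^{-2}\xi(f-\sigma\overline f)$ on $T$ with average zero. The trace-free tensor $h_{ij}=\frac d{d-1}(\p_i\p_jw-\frac1d\Delta_xw\,\delta_{ij})$ has $\cB h=0$ and $\cL h=\xi(f-\sigma\overline f)$. It has size $A$, since it is supported where $z$ is comparable to $\la$. The remainder $(1-\xi)f+\xi\sigma\overline f$ is supported in $\{r\geq2.1\la\}$, and we again call it $f$.

(iii) The function $\varphi(x)=\int z^{-n-1}f\,dz\big/\int z^{-d}dz$ has average zero. With $Y$ as above, the tensor $h_{ij}=Y_{ij}-\frac1{d-1}Y_{ll}\delta_{ij}$ does not depend on $z$, and it has $\cB h=0$ and $\cL h=z^2\varphi$. After subtracting it we have $\int z^{-n-1}f\,dz=0$ for every $x$.

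(iv) The function
\[
B(x,z)=-\tfrac12z^n\int_z^{6\la}s^{-n-1}f(x,s)\,ds
\]
now has size $A$, vanishes at $z=1$ and $z=6\la$, and satisfies $2z^{n+1}\p_z(z^{-n}B)=f$. For each $z$ solve $\p_iX_i=B-\sigma\overline B$ as above, and set
\[
h_{iz}=z^{-1}X_i,\qquad h_{zz}=h_{11}=-h_{22}=-\tfrac2d\sigma\overline B,
\]
with all other components zero. Then $\cB h=B$ and $\p_iU_i=0$, so that $\cL h=f$.
\end{proof}

\section{Regularity at the Boundary}

\begin{lemma}\label{regular}
If $\xi\in L^2$ is orthogonal to $\hD\varphi$ for all $\varphi\in\cC$, then $\hD\xi=0$, and $\zeta\xi$ lies in the $H^1$ closure of $\cC$ for every smooth compactly supported function $\zeta$.
\end{lemma}

\begin{proof}
Multiplication by $\nu$ exchanges the eigenspaces of the involutions in \eqref{bc}. These conditions are thus elliptic and self-adjoint, and away from $\Si\cap S$ the assertion is standard \cite{BC}.

Near a point of $\Si\cap S$, orthogonality allows us to choose a vector field which is tangent to $\Si$ and equals the inward normal on $S$. Its flow gives coordinates in which $M=\{y^1\geq0,\ y^2\geq0\}$, $S=\{y^1=0\}$, $\Si=\{y^2=0\}$, and $\p_{y^1}\perp S$. Take an orthonormal frame with $e_1$ along $\p_{y^1}$ and $e_2$ along $\nabla y^2$. In this frame the two involutions in \eqref{bc} are constant commuting matrices. Hence each component of a spinor is subject to a Dirichlet condition on some of the faces. It follows that compactly supported $H^1$ spinors satisfying \eqref{bc} are limits of elements of $\cC$, and that they satisfy \eqref{energy}.

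Let $\zeta$ be supported in this chart. Extend $\zeta\xi$ to $y^1<0$ by reflection composed with the matrix $\pm\nu\ep_0$ of \eqref{bc}, which anticommutes with $e_1$ and commutes with the other $e_a$. The extension weakly satisfies the condition on $\Si$, and it weakly solves a system
\[
\p_{y^2}(\zeta\xi)=\sum_{a\neq2}A^a\p_{y^a}(\zeta\xi)+F,\qquad F\in L^2 .
\]
The matrices $A^a$ are Lipschitz, because the coefficients that are extended oddly vanish on $S$. Mollify in all variables except $y^2$, with an even kernel. By the equation, the resulting spinors are in $H^1$, and they satisfy both conditions in \eqref{bc}. By Friedrichs' commutator lemma they converge to $\zeta\xi$ in the graph norm of $\hD$. By \eqref{energy} they converge in $H^1$.
\end{proof}

\end{document}
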